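\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathbb V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}
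\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Exact asymptotics of the homogenization error for non-divergence form operators in i.i.d.\ random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem, on a domain of size $R$ and with well-prepared boundary values, for the generator of a random walk in a uniformly elliptic, balanced, i.i.d.\ environment on $\Z^d$. We find the exact asymptotics of the maximal homogenization error for every $d\ge2$. For $d=2,3$, the error multiplied by $R^{d/2}$ converges in law, in the uniform norm, to a Gaussian field. The maximal error is asymptotic to a constant times $R^{-2}\log R$ for $d=4$, and to a constant times $R^{-2}(\log R)^{2/d}$ for $d\ge5$. We identify the constants and determine exactly when the limits vanish.
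\end{abstract}

\section{Introduction}

This paper concerns the homogenization of the Dirichlet problem for non-divergence form difference operators with independent and identically distributed (i.i.d.) coefficients on $\Z^d$, $d\ge2$. These operators generate random walks in balanced random environments.

On a domain of size $R$, the error was shown in \cite{GT-23} to be $O(R^{-1})$ for $d\ge3$. Guo, Sprekeler and Tran \cite{GST} then discovered that the reflection symmetry of an i.i.d.\ law leads to faster rates, provided that the boundary values are well prepared. These results are upper bounds. Here we determine the leading term of the maximal error, including its constant, in every dimension. Three different mechanisms govern it: a central limit theorem for $d\le3$, the extremes of a logarithmically correlated field for $d=4$, and large deviations of volume order for $d\ge5$.

\subsection{Settings}

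An \emph{environment} is a field $\omega=(\omega(x))_{x\in\Z^d}$ of positive definite diagonal matrices. Its law is $\PP$, with expectation $\E$. Put $a(x)=\mathrm{diag}[a_1(x),\dots,a_d(x)]=\omega(x)/\tr\omega(x)$ and
\[
\nabla_i^2w(x)=w(x+e_i)+w(x-e_i)-2w(x),\qquad
\nabla^2=\mathrm{diag}[\nabla^2_1,\dots,\nabla_d^2],\qquad Lw=\tfrac12\tr(a\nabla^2w).
\]
We call $w$ \emph{harmonic} where $Lw=0$. The walk $(X_n)$ has transition operator $P=I+L$, and $E^x$ is the expectation for the walk started at $x$ in a fixed environment. The kernel of $e^{tL}$ is $p_t(x,y)$. For finite $B\subset\Z^d$, let $\partial B$ be the outer vertex boundary, $\bar B=B\cup\partial B$, and let $\tau_B$ be the exit time. Then
\[
G_Bg(x)=E^x\sum_{n<\tau_B}g(X_n)
\]
solves $-Lw=g$ in $B$ and vanishes outside $B$. Euclidean open balls are written $\B_r(x)$, and $B_r(x)=\B_r(x)\cap\Z^d$. The center is omitted when it is $0$.

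Let $\psi(x)$ be a fixed function of $\omega(x)$. Under the assumptions below, the environment seen from the walk has a unique invariant probability measure $\Q$ equivalent to $\PP$; see \cite{Law}. We write $\rho(x)$ for $\dd\Q/\dd\PP$ evaluated at the environment shifted by $x$, and set
\[
\bar a=E_\Q\,a(0),\qquad\bar\psi=E_\Q\,\psi(0),\qquad\bar L=\tfrac12\tr(\bar aD^2).
\]

Let $\V\subset\R^d$ be bounded, open and convex, and let $V=V_R=\{x\in\Z^d:\B_1(x)\subset R\V\}$. Suppose that $\bar u\in C^4(\R^d)$ and $f\in C^2(\R^d)$ satisfy
\begin{equation}\label{eq:eff}
\bar L\bar u=f\bar\psi\quad\text{in }\V.
\end{equation}
We study the solution $u$ of
\begin{equation}\label{eq:dir}
Lu(x)=R^{-2}f(\tfrac xR)\psi(x)\quad(x\in V),\qquad u(x)=\bar u(\tfrac xR)\quad(x\in\partial V),
\end{equation}
and the maximal error
\[
\mathcal E_R=\max_{x\in\bar V}|u(x)-\bar u(\tfrac xR)|.
\]
For $\V=\B_1$, this is the problem of \cite{GST}, divided by $\tr\omega$, with the boundary datum extended by $\bar u$ as it is there.

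\subsection{Main assumptions and some notations}

We always assume the following.
\begin{enumerate}[({A}1)]
\item The matrices $\omega(x)$, $x\in\Z^d$, are i.i.d.
\item $a(x)\ge2\kappa I$ for a constant $\kappa>0$.
\item $\psi(0)$ is a bounded measurable function of $\omega(0)$.
\end{enumerate}
Unless indicated otherwise, the positive constants $c,C,\alpha$ depend only on $d,\kappa,\V,\|\psi\|_\infty$ and the norms of $\bar u,f$. They may change from line to line, and $\alpha$ is always small. We write $\jb x=1+|x|$. The norm of $L^p(\PP)$ is $\|\cdot\|_p$, while $\|g\|_{p;B}=(|B|^{-1}\sum_B|g|^p)^{1/p}$ is an average over the lattice points of $B$.

For a random variable $Z$ and a number $b\ge0$, we write
\[
Z=\cO(b)\quad\text{if}\quad\|Z\|_p\le Cp^Cb\ \text{ for all }p\ge1 .
\]
This means that $Z/b$ is stretched-exponentially integrable. Such bounds can be added, multiplied and conditioned. The maximum of $n\ge2$ variables which are $\cO(b)$ is $\cO((\log n)^Cb)$, and it exceeds $C(\log n)^Cb$ with probability at most $1/n$.

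We order $\Z^d$ lexicographically. The $\sigma$-fields generated by the environment on $\cU\subset\Z^d$, on $\{z\le y\}$ and on $\{z<y\}$ are $\cF_\cU$, $\cF_{\le y}$ and $\cF_{<y}$. A superscript $(y)$ means that $\omega(y)$ has been replaced by an independent copy. Finally,
\begin{gather*}
\Psi(x)=\big(\tfrac12(a_1(x)-\bar a_1),\dots,\tfrac12(a_d(x)-\bar a_d),\ \psi(x)-\bar\psi\big),\qquad
F=(\partial_{11}\bar u,\dots,\partial_{dd}\bar u,\,-f),\\
A_n=\frac1n\sum_{j=0}^{n-1}P^j .
\end{gather*}
Thus $E_\Q\Psi(0)=0$. After multiplying by a cutoff equal to $1$ near $\bar\V$, we regard $F$ as an element of $C_c^2(\R^d;\R^{d+1})$.

\subsection{Earlier results in the literature}

Algebraic rates of homogenization go back to \cite{AS} in the continuum and \cite{GPT} on the lattice. Large-scale regularity was developed in \cite{AL,GT-23}. The next theorem collects the probabilistic estimates that we take from the literature.

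\begin{thmx}\label{thm:inputs}
Let $d\ge2$. There is a random variable $\mathscr H=\cO(1)$ for which the following hold.
\begin{enumerate}[(a)]
\item {\rm\cite[Theorem 1.2]{GPT}} $A_n\Psi(0)=\cO(n^{-\alpha})$.
\item {\rm\cite{GT-22}} $\rho(0)^{\pm1}=\cO(1)$, and $p_t(x,0)\le\mathscr H(1+t)^{-d/2}e^{-c|x|^2/(|x|+t)}$ for all $x$ and $t>0$.
\item {\rm\cite{GT-23}} $|B_r|^{-1}\sum_{B_r}\rho=1+\cO(r^{-\alpha})$.
\item {\rm\cite{GT-23}} If $w$ is harmonic in $B_r$ and $r\ge2$, then $|\nabla^2w(0)|\le\mathscr Hr^{-2}\max_{B_r}|w|$.
\item {\rm\cite{DG}} As a consequence of the Harnack inequality for the adjoint equation, the function $q(y,t)=p_t(x,y)/\rho(y)$ satisfies, for $t\ge1$ and $|y-y'|<\sqrt t$,
\[
|q(y,t)-q(y',t)|\le C\big(|y-y'|/\sqrt t\big)^{\alpha}\sup_{B_{\sqrt t}(y)\times[t/2,t]}q .
\]
\end{enumerate}
\end{thmx}

We also use three deterministic estimates of Kuo and Trudinger \cite{KT-90,KT-96}, valid in every environment satisfying (A2). They are the ABP inequality, the local maximum principle, and the H\"older estimate:
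\begin{align}
&\max|G_Bg|\le Cr^2\|g\one_B\|_{d;B_r}&&\text{if }B\subset B_r,\label{eq:abp}\\
&\max_{B_{r/2}}w\le C\|w_+\|_{1;B_r}&&\text{if }Lw\ge0\text{ in }B_r,\label{eq:lmp}\\
&|w(x)-w(y)|\le C\big(\tfrac{|x-y|}r\big)^\alpha\big(\max_{\bar B_r}|w|+r^2\max_{B_r}|Lw|\big)&&\text{if }x,y\in B_{r/2}.\label{eq:holder}
\end{align}

The best bounds on $\mathcal E_R$ in the literature known to us are the following. They are not used in our proofs.

\begin{thmx}\label{thm:old}
Let $\V=\B_1$.
\begin{enumerate}[(a)]
\item {\rm\cite{GT-23}} If $d=2$ and $f\in C^4$, then $\mathcal E_R=\cO(R^{-1}(\log R)^{2+\eps})$ for every $\eps>0$.
\item {\rm\cite[Theorem 1]{GST}} If $f\in C^{4,\alpha}$ and $\bar u\in C^{6,\alpha}$, then $\mathcal E_R=\cO(R^{-3/2})$ for $d=3$, and $\mathcal E_R=\cO(R^{-2}\log R)$ for $d\ge4$.
\end{enumerate}
\end{thmx}

\subsection{Main results}

Two objects, which depend only on the law of $(a(0),\psi(0))$, describe the limits.

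The first is a covariance matrix. Let $\Theta(y)=\lim_{s\to\infty}\nabla^2(G_{B_s(y)}\Psi)(y)$ be the Hessian of the corrector of $\Psi$; see Lemma~\ref{lem:hess}. Define the $\R^{d+1}$-valued variables
\begin{equation}\label{eq:xi}
\Xi_y=\rho^{(y)}(y)\big[\Psi^{(y)}(y)+\tfrac12\tr\big(a^{(y)}(y)\Theta(y)\big)\big],\qquad
\xi_y=-\E[\Xi_y\,|\,\cF_{\le y}],
\end{equation}
and put $\Sigma=\E[\xi_0\xi_0^T]$ and $\sigma(x)=(F(x)\cdot\Sigma F(x))^{1/2}$.

The second is the value of a variational problem. Fix $z\in\R^{d+1}$. For a symmetric matrix $M$ and $\mathsf Q_r=\{1,\dots,r\}^d$, let $\mathcal A_r(M,\eps)$ be the event that some $w:\bar{\mathsf Q}_r\to[-\eps r^2,\eps r^2]$ satisfies
\[
Lw+z\cdot\Psi+\tfrac12\tr(aM)\ge0\quad\text{in }\mathsf Q_r .
\]
Set
\begin{gather}
J_{z,\eps}(M)=\liminf_{r\to\infty}\big(-r^{-d}\log\PP(\mathcal A_r(M,\eps))\big),\qquad J_z(M)=\lim_{\eps\downarrow0}J_{z,\eps}(M)\in[0,\infty],\notag\\
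\fm(z)=\sup\Big\{U(0):\ U\text{ semiconvex with compact support},\ \int_{\R^d}J_z(D^2U)\le d\Big\}.\label{eq:m}
\end{gather}
Here $D^2U$ is the almost everywhere defined Hessian. Thus $J_z(M)$ is the cost, per unit volume, of making a quadratic with Hessian $M$ an approximate subsolution.

\begin{theorem}\label{thm:main}
Assume {\rm(A1), (A2), (A3)} and $d\ge2$, and let $\bar u,u$ be as in \eqref{eq:eff}, \eqref{eq:dir}. As $R\to\infty$, the following hold.
\begin{enumerate}[(i)]
\item If $d=2,3$, then $R^{d/2}(u(R\,\cdot)-\bar u)$ converges in law in $C(\bar\V)$ to
\[
\mathcal Z(x)=\int_\V\bar G_\V(x,y)\,\sigma(y)\,\mathcal W(\dd y).
\]
Here $\bar G_\V$ is the Dirichlet Green function of $-\bar L$ and $\mathcal W$ is white noise. The error is extended by $0$ outside $V$ and interpolated multilinearly. In particular, $R^{d/2}\mathcal E_R\to\max|\mathcal Z|$ in law.
\item If $d=4$, then
\[
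\frac{R^2\,\mathcal E_R}{\log R}\longrightarrow\frac{2}{\pi(\det\bar a)^{1/4}}\,\sup_{x\in\V}\sigma(x)\quad\text{in probability}.
\]
\item If $d\ge5$, then
\[
\frac{R^2\,\mathcal E_R}{(\log R)^{2/d}}\longrightarrow\sup_{x\in\V}\max\big\{\fm(F(x)),\fm(-F(x))\big\}<\infty\quad\text{in probability}.
\]
\item In each case the normalized maximal error is $\cO(1)$, so all of its moments converge. Its limit is positive almost surely, unless $F(x)\cdot\Psi(0)=0$ almost surely for every $x\in\V$. In that case $\mathcal E_R\le CR^{-2}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:old}, with less regular data and on any convex domain. It shows that the rates of \cite{GST} are attained for $d=3,4$ and are not attained for $d\ge5$. It also confirms the expectation in \cite{GST} that $R^{-1}$ cannot be improved for $d=2$.

We now describe the proof and its sources. We first linearize the error in the environment. This combines the sensitivity calculus of \cite{AL,GT-23} with a martingale decomposition, as used for effective conductances in \cite{BSW}. Gaussian fluctuations are well understood for divergence form equations; see \cite{GM,DGO}. To control the mean we use the reflection symmetry, an idea that is due to \cite{GST}. We exploit it through a recursion on resolvents, so that no higher-order correctors are needed. For $d=4$ the linearized field resembles the membrane model \cite{Sch}.

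For $d\ge5$, biasing the environment in a ball of radius $\ell$ has probability $e^{-c\ell^d}$ and changes $R^2u$ by order $\ell^2$. Such balls occur when $\ell^d$ is of order $\log R$. Two difficulties arise. First, we must show that the environment far from such a ball is irrelevant at this level of probability. We prove that a perturbation on a sparse set has an almost linear effect (Proposition~\ref{prop:sparse}), and combine this with concentration in Hamming distance. Second, we must show that the exponential cost has a limit (Proposition~\ref{prop:ld}). Here we adapt the dilation argument of Basu, Ganguly and Sly \cite{BGS} for first-passage percolation; see also \cite{Ver}. Local linearity of the metric is replaced by almost everywhere twice differentiability of viscosity solutions.

\begin{remark}
The constant in (iii) is variational, and we do not evaluate it in closed form. For $d\ge4$ we do not study the fluctuations of $\mathcal E_R$ around its leading term.
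\end{remark}

\section{Preliminaries}

\subsection{Time averages and the boundary}

Let $F_R=F(\cdot/R)$ and $h=F_R\cdot\Psi$. Taylor's formula and \eqref{eq:eff} give $L(u-\bar u(\cdot/R))=-R^{-2}h+O(R^{-4})$ in $V$. Since $L|x|^2=1$, we have $G_V1\le CR^2$. Hence
\begin{equation}\label{eq:reduce}
R^2\big(u-\bar u(\cdot/R)\big)=\phi+O(1),\qquad\phi:=G_Vh,
\end{equation}
and it suffices to study $\phi$. Put $G^r=(r^{-2}-L)^{-1}$ on $\Z^d$, and let $T^r=r^{-2}G^r$, which is a Markov operator. With $\cH w(x)=E^xw(X_{\tau_V})$, we have
\begin{equation}\label{eq:phiPhi}
\phi=\Phi-\cH\Phi+R^{-2}G_V\Phi\quad\text{on }\bar V,\qquad\Phi:=G^Rh .
\end{equation}

The operator $\Gamma_n=\sum_{j<n}(1-\frac{j+1}n)P^j$ satisfies
\begin{equation}\label{eq:gamma}
g=A_ng-L\Gamma_ng,\qquad|\Gamma_ng(x)|\le n\max_{B_n(x)}|g| .
\end{equation}
Let $\Delta_n=|A_na-\bar a|$, which is $\cO(n^{-\alpha})$ by Theorem~\ref{thm:inputs}(a). For smooth $w$, put $\tilde w=w+\Gamma_nLw$. Then $L\tilde w=A_nLw$, and so
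\begin{equation}\label{eq:tilde}
|\tilde w-w|\le Cn\sup|D^2w|,\qquad|L\tilde w-\bar Lw|\le C\Delta_n|D^2w|+Cn\sup|D^3w|
\end{equation}
at each lattice point $x$, with suprema over $\B_{n+1}(x)$.

Let $\delta(x)=\operatorname{dist}(x,\partial(R\V))$, and let $\bar\cH$ be the $\bar L$-harmonic extension from the boundary of $R\V$.

\begin{lemma}\label{lem:harm}
For $n\ge4$ and every Lipschitz function $Y$ on $R\bar\V$,
\[
\max_{\bar V}|\cH Y-\bar\cH Y|\le\cO\big(n^{-\alpha}(\log R)^C\big)\,\big(\sup|Y|+n^4\operatorname{Lip}Y\big),
\]
where the random factor does not depend on $Y$.
\end{lemma}

\begin{proof}
Normalize the last factor to be $1$. For $x\in\bar V$, let $\lambda$ be the affine function giving the distance to the supporting hyperplane at a boundary point nearest to $x$. Then $\lambda\ge\delta$ on $R\bar\V$, with equality at $x$.

Suppose that $\delta(x)\le4n^2$, and let $t=n^3$. The function $|y-x|^2+(2\kappa)^{-1}\lambda(y)(3t-\lambda(y))$ is superharmonic for both $L$ and $\bar L$. It dominates $|y-x|^2$ on $\B_{t+1}(x)\cap R\bar\V$. Hence the walk and the Brownian motion travel a distance $t$ before exiting with probability at most $C\delta(x)/t\le C/n$. It follows that $\cH Y(x)$ and $\bar\cH Y(x)$ are both within $C/n$ of $Y(x)$.

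On $\{\delta>4n^2\}$, the function $w=\bar\cH Y$ satisfies $|D^jw|\le C\delta^{-j}$. By \eqref{eq:tilde}, $|L\tilde w|\le C(\Delta_n+n^{-1})\delta^{-2}$ there, and $|\tilde w-w|\le C/n$ up to the discrete boundary. Moreover $L\log\delta(x)\le L\log\lambda(x)\le-\kappa\delta(x)^{-2}$. Using $\log\delta$ as a barrier for $\tilde w-\cH Y$, we obtain the bound $C(n^{-1}+\max_V\Delta_n)\log R$.
\end{proof}

\subsection{The Green function and second differences}

Let $\bar p_t$ be the kernel of $e^{t\bar L}$, and put $\bar G^r(x)=\int_1^\infty e^{-t/r^2}\bar p_t(x)\,\dd t$. Define
\[
\fg_r(x)=e^{-c|x|/r}\times\begin{cases}\log(2+r/\jb x)&d=2,\\ \jb x^{2-d}&d\ge3,\end{cases}
\qquad
\mu(r)=\begin{cases}r^{2-d/2}&d=2,3,\\(\log 2r)^{1/2}&d=4,\\1&d\ge5.\end{cases}
\]
Then $\sum\fg_r\le Cr^2$ and $\sum\fg_r^2\le C\mu(r)^2$. The constant $c$ in $\fg_r$ may decrease from line to line.

The next lemma quantifies the local limit theorem of \cite{DG}. For results of this type in the continuum, see \cite{AFL}.

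\begin{lemma}\label{lem:green}
For $r\ge1$, we have $G^r(x,y)=\cO(\fg_r(x-y))$ and
\[
G^r(x,y)=\rho(y)\bar G^r(x-y)+\cO\big(\jb{x-y}^{-\alpha}\fg_r(x-y)\big).
\]
For $s\ge2$ there is a stationary field $\rho_s$ such that $\rho_s(y)$ is $\cF_{B_s(y)}$-measurable, $0\le\rho_s\le Cs^{d/2}$, and $\rho(y)-\rho_s(y)=\cO(s^{-\alpha})$.
\end{lemma}

\begin{proof}
The first bound follows by integrating Theorem~\ref{thm:inputs}(b). We claim that, for $t\ge1$,
\begin{equation}\label{eq:llt}
p_t(x,y)=\rho(y)\bar p_t(x-y)+\cO(t^{-d/2-\alpha}).
\end{equation}
Let $\zeta_0$ be a smooth, radially decreasing probability density supported in $\B_1$. Put $b=t^{1/2-\beta}$, $\zeta=\zeta_0((\cdot-y)/b)$, $n=\lceil t^{1/4}\rceil$ and $w_\tau=\bar p_{t-\tau}*\zeta$. Since $|D^jw_\tau|\le Cb^{-j}$, \eqref{eq:tilde} gives
\[
|(\partial_\tau+L)\tilde w_\tau|\le C(\Delta_nb^{-2}+nb^{-3}).
\]
By Dynkin's formula and Theorem~\ref{thm:inputs}(a),(b),
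\[
\sum_zp_t(x,z)\zeta(z)=w_0(x)+\cO\big(nb^{-2}+tn^{-\alpha}b^{-2}+tnb^{-3}\big).
\]
For small $\beta>0$, this yields $b^{-d}\sum_zp_t(x,z)\zeta(z)=\bar p_t(x-y)+\cO(t^{-d/2-\beta})$. By Theorem~\ref{thm:inputs}(b),(e), the left side equals $q(y,t)\,b^{-d}\sum\rho\zeta+\cO(t^{-d/2-\alpha})$. By (c) and the layer-cake formula, $b^{-d}\sum\rho\zeta=1+\cO(b^{-\alpha})$. This proves \eqref{eq:llt}.

Taking the geometric mean of \eqref{eq:llt} and the Gaussian upper bounds, we may multiply the error in \eqref{eq:llt} by $e^{-c|x-y|^2/(|x-y|+t)}$, after decreasing $\alpha$. Integration against $e^{-t/r^2}\dd t$ gives the second assertion.

Finally, take $t=s/2$. Let $\rho_s(y)\bar p_t(0)$ be the probability that the continuous-time walk started at $y$ is at $y$ at time $t$ and has made fewer than $s$ jumps. This differs from $p_t(y,y)$ by at most $e^{-cs}$, so \eqref{eq:llt} applies.
\end{proof}

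Let $\mathcal C_r$ be the class of $C^1$ maps $\zeta:\R^d\to\R^{d+1}$ with $|\zeta(x)|+r|D\zeta(x)|\le C\jb{x/r}^2$. For $\zeta\in\mathcal C_r$, write $\Phi_\zeta=G^r(\zeta\cdot\Psi)$. Every translate of $F_R$ lies in $\mathcal C_R$. Hence, for $\Phi=\Phi_{F_R}$, the polynomial weights below may be dropped.

\begin{lemma}\label{lem:hess}
Let $\Theta_s(y)=\nabla^2(G_{B_s(y)}\Psi)(y)$. The limit $\Theta=\lim_s\Theta_s$ exists in every $L^p(\PP)$, and
\[
\Theta-\Theta_s=\cO(s^{-\alpha}),\qquad\tfrac12\tr(a\Theta)=-\Psi,\qquad\E\Theta=0 .
\]
For $\zeta\in\mathcal C_r$, $2\le s\le Cr$ and deterministic $B\subset B_s$,
\begin{gather}
\max|G_B(\zeta\cdot\Psi)|=\cO(s^{2-\alpha}),\qquad\nabla^2G_{B_s}(\zeta\cdot\Psi)(0)=\cO(1),\label{eq:local}\\
\nabla^2\Phi_\zeta(y)=\zeta(y)\cdot\Theta(y)+\cO\big(r^{-\alpha}\jb{y/r}^2\big).\label{eq:hess}
\end{gather}
\end{lemma}

\begin{proof}
Let $g=\zeta\cdot\Psi$ and $n=\lceil s^{1/2}\rceil$. Freezing $\zeta$ at $y$ gives $A_ng(y)=\cO(s^{-\alpha}\jb{y/r}^2)$. By \eqref{eq:gamma},
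\[
|G_Bg|\le G_B|A_ng|+Cn,\qquad\Phi_\zeta=G^rA_ng+\Gamma_ng-T^r\Gamma_ng .
\]
This proves the first bound in \eqref{eq:local}. With $s=r$, it also gives $\max_{B_r}|\Phi_\zeta|=\cO(r^{2-\alpha})$.

Let $w_s=G_{B_s}g$. For $s\le s'\le2s$, the function $w_{s'}-w_s$ is harmonic in $B_s$. By Theorem~\ref{thm:inputs}(d), $\nabla^2(w_{s'}-w_s)(0)=\cO(s^{-\alpha})$. Summing over dyadic scales proves the second bound in \eqref{eq:local}. Taking $\zeta$ constant gives the convergence of $\Theta_s$ and its rate, and the equation for $\Theta$ follows.

Now let $w_s=G_{B_s}(g-r^{-2}\Phi_\zeta)$ for $s\le r$. Again $\max|w_s|=\cO(s^{2-\alpha})$, and $\Phi_\zeta-w_r$ is harmonic in $B_r$. The same summation gives $\nabla^2(\Phi_\zeta-w_s)(0)=\cO(s^{-\alpha})$. On the other hand, the maximum principle gives
\[
|\nabla^2w_s(0)-\zeta(0)\cdot\Theta_s(0)|\le Cs^2\big(s/r+r^{-2}\max_{B_r}|\Phi_\zeta|\big).
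\]
Taking $s$ to be a small power of $r$ proves \eqref{eq:hess} at $y=0$. The general case follows by translation. If $\zeta$ is constant, then $\Phi_\zeta$ is stationary and $\E\nabla^2\Phi_\zeta=0$. Letting $r\to\infty$ gives $\E\Theta=0$.
\end{proof}

\subsection{Linearization}

Let primes refer to a second environment $\omega'$. Subtracting the two equations gives
\begin{equation}\label{eq:diff}
\Phi'_\zeta-\Phi_\zeta=(G^r)'\Big[\zeta\cdot(\Psi'-\Psi)+\tfrac12\tr\big((a'-a)\nabla^2\Phi_\zeta\big)\Big].
\end{equation}
The same identity holds for $\phi$, with $G'_V$ in place of $(G^r)'$. The bracket vanishes wherever $\omega'=\omega$. Taking $\omega'=\omega^{(y)}$ and using Lemmas~\ref{lem:green} and~\ref{lem:hess}, we get
\begin{equation}\label{eq:sens}
\Phi_\zeta^{(y)}(x)-\Phi_\zeta(x)=\bar G^r(x-y)\,\zeta(y)\cdot\Xi_y+\cO\big(\jb{x-y}^{-\alpha}\fg_r(x-y)\jb{x/r}^2\big).
\end{equation}

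Fix $\cU\subset\Z^d$, and reveal the sites outside $\cU$ in lexicographic order. The martingale difference of $\Phi_\zeta(x)$ at $y\notin\cU$ is
\begin{equation}\label{eq:incr}
-\E\big[\Phi_\zeta^{(y)}(x)-\Phi_\zeta(x)\,\big|\,\cF_\cU\vee\cF_{\le y}\big].
\end{equation}
These differences sum to $\Phi_\zeta(x)-\E[\Phi_\zeta(x)|\cF_\cU]$, by approximation with local functions. Burkholder's inequality shows that a sum of martingale differences which are $\cO(b_y)$ is $\cO((\sum b_y^2)^{1/2})$. Therefore
\begin{equation}\label{eq:fluct}
\Phi_\zeta(x)-\E[\Phi_\zeta(x)|\cF_\cU]=\cO\Big(\jb{x/r}^2\Big(\sum_{y\notin\cU}\fg_r(x-y)^2\Big)^{1/2}\Big).
\end{equation}

Take $\zeta\equiv z$, an integer $r$, and $N_r=\Phi_\zeta(re_1)/\bar G^r(re_1)$. For each fixed $y$, \eqref{eq:sens} gives
\begin{equation}\label{eq:limitXi}
N_r^{(y)}-N_r\to z\cdot\Xi_y\quad\text{in }L^2\text{ as }r\to\infty .
\end{equation}
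In particular $\E[\xi_y|\cF_{<y}]=0$. Define $\Xi_{y,s}$ as in \eqref{eq:xi}, with $\rho_s,\Theta_s$ in place of $\rho,\Theta$, and put
\[
\xi_{y,s}=\E[\Xi_{y,s}|\cF_{<y}]-\E[\Xi_{y,s}|\cF_{\le y}].
\]
These are stationary martingale differences. Each $\xi_{y,s}$ is $\cF_{B_s(y)}$-measurable and bounded by $s^C$, and $\xi_{y,s}-\xi_y=\cO(s^{-\alpha})$. Their covariance matrix $\Sigma_s$ therefore converges to $\Sigma$.

Let $\cU_s=\cU+B_s$. If $y\notin\cU_s$, then $\Xi_{y,s}$ is independent of $\cF_\cU$. So \eqref{eq:sens}, \eqref{eq:incr} and Burkholder's inequality give
\begin{equation}\label{eq:lin}
\begin{gathered}
\Phi(x)-\E[\Phi(x)|\cF_\cU]=\sum_{y\notin\cU_s}\bar G^R(x-y)\,F_R(y)\cdot\xi_{y,s}+\cO(b),\\
b^2=\sum_{y\notin\cU}\fg_R(x-y)^2\big(\jb{x-y}^{-\alpha}+s^{-\alpha}+\one_{\cU_s}(y)\big).
\end{gathered}
\end{equation}

Linear statistics of $\xi_{y,s}$ are handled by the next lemma. Part (a) is the interpolation argument of \cite{CCK}, for locally dependent summands. We write $M_\beta(w)=\beta^{-1}\log\sum_ie^{\beta w_i}$.

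\begin{lemma}\label{lem:gauss}
Let $s\ge2$. Let $k_i:\Z^d\to\R^{d+1}$ be finitely many finitely supported functions, with $|k_i|\le k_*$ and $\sum_y|k_i(y)|^2\le v$. Put $Y_i=\sum_yk_i(y)\cdot\xi_{y,s}$, and let $Z$ be the centered Gaussian vector with the same covariance as $Y$. There is a constant $C_0$ such that, if $\beta\ge1$ and $\beta s^{C_0}k_*\le1$, the following hold.
\begin{enumerate}[(a)]
\item For $\varphi\in C^3_b(\R)$, $\ |\E\varphi(M_\beta(Y))-\E\varphi(M_\beta(Z))|\le C\|\varphi\|_{C^3}\,\beta^2s^{C_0}k_*v$.
\item If $\beta=\log R$ and $R$ is large, then $\PP\big(|Y_i|>C\sqrt{(1+v)\log R}\big)\le R^{-5}$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H=\varphi\circ M_\beta$, with $\|\varphi\|_{C^3}=1$. The derivatives of $M_\beta$ are multiples of cumulants under the probability vector $\pi_i(w)=e^{\beta w_i}/\sum_je^{\beta w_j}$. Hence, whenever $\max_i|w_i'-w_i|\le C/\beta$,
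\[
|D^3H(w')[x,x',x'']|\le C\beta^2\sum_i\pi_i(w)\big(|x_i|^3+|x_i'|^3+|x_i''|^3\big).
\]
Take $Z$ independent of $Y$, and put $W=\sqrt t\,Y+\sqrt{1-t}\,Z$ and $S_y=(k_i(y)\cdot\xi_{y,s})_i$. The $S_y$ are uncorrelated, so Gaussian integration by parts gives
\[
\frac{\dd}{\dd t}\E H(W)=\frac12\sum_y\Big(t^{-1/2}\,\E\,DH(W)[S_y]-\E D^2H(W):\E[S_y\otimes S_y]\Big).
\]
Let $S_y'$ and $S_y''$ be the sums of the $S_z$ over $B_{2s}(y)$ and $B_{4s}(y)$. Then $W-\sqrt tS'_y$ is independent of $S_y$, and $W-\sqrt tS''_y$ is independent of $(S_y,S_y')$. Also $\E[S_y\otimes S'_y]=\E[S_y\otimes S_y]$. Expand $DH$ around the first of these two points and $D^2H$ around the second. The leading terms cancel, and the $y$-th summand is at most
\[
C\beta^2\,\E\sum_i\pi_i(W)\Big(s^C\sum_{z\in B_{4s}(y)}|k_i(z)|\Big)^3 .
\]
Summing over $y$ proves (a).

(b) The predictable variation of $Y_i$ is at most $\sum_y|k_i(y)|^2\,\E[|\xi_{y,s}|^2|\cF_{<y}]$. This sum has mean at most $Cv$, and its terms are bounded and $2s$-dependent. Split it into $Cs^d$ sums of independent terms and apply Hoeffding's inequality. For $C_0$ large, it exceeds $C(1+v)$ with probability at most $e^{-c(\log R)^2}$. The increments of $Y_i$ are at most $1/\log R$, so Freedman's inequality \cite{Fre} gives (b).
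\end{proof}

\section{Bounding the mean}

\begin{proposition}\label{prop:mean}
Uniformly in $x$, we have $\Phi(x)=\cO(\mu(R))$. If $d\le3$, then $|\E\Phi(x)|\le CR^{-\alpha}\mu(R)$.
\end{proposition}

\begin{proof}
\step1 For $\zeta\in C^2(\R^d;\R^{d+1})$ with bounded second derivatives, set
\[
m_r[\zeta](x)=\E\big[\rho(x)\,T^r(\zeta\cdot\Psi)(x)\big]=\sum_y\E[\rho(0)T^r(0,y)\Psi(y)]\cdot\zeta(x+y).
\]
The coefficients in the last sum add up to $E_\Q\Psi(0)=0$, since $\Q$ is invariant. They are even in $y$, since $\omega(-\,\cdot)$ has the same law as $\omega$ and the same value of $\rho(0)$. Hence $m_r$ annihilates affine functions. Let $M_r$ be the supremum of $|m_r[\zeta](x)|$ over all $x$ and all $\zeta$ with $|D^2\zeta|\le1$. Then $M_r\le Cr^2$. We claim that, for $r\ge C$,
\begin{equation}\label{eq:rec}
M_r\le M_{r/2}+Cr^{-\alpha}\mu(r).
\end{equation}

\step2 We may take $x=0$, $\zeta(0)=0$ and $D\zeta(0)=0$. Then $r^{-2}\zeta\in\mathcal C_{r/2}$. Put
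\[
Z=T^{r/2}(\zeta\cdot\Psi)=4G^{r/2}(r^{-2}\zeta\cdot\Psi),\qquad\hat Z=Z-m_{r/2}[\zeta].
\]
We have $\E[\rho(y)\hat Z(y)]=0$, and \eqref{eq:fluct} gives $\hat Z(y)=\cO(\mu(r)\jb{y/r}^2)$. The resolvent identity reads $T^r=\frac14T^{r/2}+\frac34T^rT^{r/2}$. Since $\E[\rho(0)T^r(0,\cdot)]$ is a probability vector, it gives
\[
|m_r[\zeta](0)|\le M_{r/2}+\Big|\sum_y\E[\rho(0)T^r(0,y)\hat Z(y)]\Big| .
\]
By Lemma~\ref{lem:green}, the last sum equals
\begin{equation}\label{eq:cov}
r^{-2}\sum_y\bar G^r(y)\,\E\big[(\rho(0)-1)\rho(y)\hat Z(y)\big]+O(r^{-\alpha}\mu(r)).
\end{equation}

Let $s=r^{1/(2d)}$. Up to an error $O(r^{-\alpha}\mu(r))$, we may discard the terms with $|y|<r^{1/2}$, replace $\rho(0)-1$ by $\rho_s(0)-\E\rho_s(0)$, and replace $\rho(y)$ by $\rho_s(y)$. The first factor is now centered and $\cF_{B_s}$-measurable, and the second is $\cF_{B_s^c}$-measurable. So we may replace $\hat Z(y)$ by $Z(y)-\E[Z(y)|\cF_{B_s^c}]$. By \eqref{eq:fluct}, this variable is
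\[
\cO\Big(s^{d/2}\jb{y/r}^2\max_{z\in B_s}\fg_r(y-z)\Big)=\cO\big(r^{-1/8}\mu(r)\jb{y/r}^2\big).
\]
Thus \eqref{eq:cov} is $O(r^{-\alpha}\mu(r))$, which proves \eqref{eq:rec}.

\step3 Iterating \eqref{eq:rec} gives $M_R\le C(1+R^{-\alpha}\mu(R))$. Since $|D^2F_R|\le CR^{-2}$, we get
\[
|\E[\rho(x)\Phi(x)]|=R^2|m_R[F_R](x)|\le C(1+R^{-\alpha}\mu(R)).
\]
Now $\E\Phi(x)=\E[\rho(x)\Phi(x)]-\Cov(\rho(x),\Phi(x))$, and $\Phi(x)-\E\Phi(x)=\cO(\mu(R))$ by \eqref{eq:fluct}. This proves the first assertion. If $d\le3$, replace $\rho$ by $\rho_s$ with $s=R^{1/(2d)}$ and argue as in Step 2. The covariance is then at most $C(s^{-\alpha}\mu(R)+s^{d/2}\log R)$, which proves the second assertion.
\end{proof}

\begin{lemma}\label{lem:phi}
Let $d\ge5$, $p\ge1$ and $\eps>0$. For all $x\in V$,
\[
\|\phi(x)\|_p\le C_{p,\eps}(\log R)^\eps,\qquad\|\nabla^2\phi(x)\|_p\le C_{p,\eps}\big(1+\delta(x)^{-1}(\log R)^\eps\big).
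\]
\end{lemma}

\begin{proof}
In \eqref{eq:phiPhi}, the first term is $\cO(1)$, and so is the third by \eqref{eq:abp}. For the second, let $n$ be a large power of $\log R$ and put
\[
Y(y)=\max_{z\in\bar V}|\Phi(z)|\,(1-n^{-4}|y-z|)_+ .
\]
Then $|\cH\Phi|\le\cH Y=\bar\cH Y+\cO(1)$ by Lemma~\ref{lem:harm}. For every $p'\ge p$ we have $\|Y(y)\|_p\le C_{p'}n^{4d/p'}$. The same bound holds for $\bar\cH Y(x)$, which is a deterministic average of $Y$. Taking $p'$ large proves the first estimate.

The second follows from the first if $\delta(x)\le4$. Otherwise let $s=\delta(x)/2$. The function $\phi-G_{B_s(x)}h$ is harmonic in $B_s(x)$, and $\|\max_{B_s(x)}|\phi|\|_{2p}\le C_{p,\eps}\,s(\log R)^\eps$. Now apply \eqref{eq:local} and Theorem~\ref{thm:inputs}(d).
\end{proof}

\section{Bounding the effect of sparse perturbations}

Suppose that $\omega'$ agrees with a typical environment $\omega$ outside a set $S$ of density $\vartheta$. The ABP inequality bounds the fraction of time that the $\omega'$-walk spends in $S$ by $C\vartheta^{1/d}$. We improve the exponent to $1-\eps$ for a starting point chosen uniformly. The proof is a Calder\'on--Zygmund argument above a variable scale, in the spirit of \cite{AD}. The use of good and bad sites follows an argument of Berger presented in \cite{GPT}.

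\begin{proposition}\label{prop:sparse}
Let $d\ge3$ and $\eps\in(0,1)$. There are constants $p\ge d$, $r_0$ and $C$, and a stationary field $\cX\ge1$ with finite moments of all orders, all depending on $\eps$, with the following property. Let $\omega'$ be any environment satisfying {\rm(A2)} that agrees with $\omega$ outside $S\subset\Z^d$, and let $W\ge0$. Put
\[
\vartheta_r=\frac{|S\cap B_r|}{|B_r|},\qquad\cK_r=\|W\|_{p;B_r}\|\cX\|_{p;B_r}.
\]
Then, for $r\ge r_0$,
\begin{equation}\label{eq:sparse}
\|G'_{B_r}(W\one_S)\|_{1;B_r}\le Cr^2\cK_r\vartheta_r^{1-\eps}.
\end{equation}
Consequently, with $G'=\lim_tG'_{B_t}$ and sums over $t\in\{2r,4r,8r,\dots\}$,
\begin{equation}\label{eq:multi}
\|G'(W\one_S)\|_{1;B_r}\le C\sum_tt^2\cK_t\vartheta_t^{1-\eps},\qquad
G'(W\one_S)(0)\le Cr^2\cK_{2r}+C\sum_tt^2\cK_t\vartheta_t^{1-\eps}.
\end{equation}
\end{proposition}

\begin{proof}
For $t\ge2r$, the function $(G'_{B_{2t}}-G'_{B_t})(W\one_S)$ is nonnegative and $L'$-harmonic in $B_t$. So \eqref{eq:multi} follows from \eqref{eq:sparse}, \eqref{eq:lmp} and \eqref{eq:abp}.

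To prove \eqref{eq:sparse}, we may assume that $S\subset B_r$ and that $W=0$ outside $B_r$. We also reset $a'=\bar a$ outside $B_r$, which does not change $G'_{B_r}$. Fix $q\in(1,3/2)$ and $p\ge d$ with $(1-\frac1p)(\frac1q-\frac1p)\ge1-\eps$. A small number $\theta$ will be chosen in Step 2; until it is chosen, the constants do not depend on it.

\step1 Choose $n$ so that $\PP(\Delta_n(0)>\theta)\le c\theta$, and let $r_0=Cn/\theta$. Put $\mathcal B=\{\Delta_n>\theta\}$. Let $t_0(y)$ be the least integer $t_0\ge r_0$ such that
\[
|\mathcal B\cap B_{101t}(y)|\le\theta t^d/3\quad\text{for all }t\ge t_0 .
\]
The set $\mathcal B$ is $2n$-dependent. For $c$ small, Hoeffding's inequality shows that $t_0(y)$ has an exponential tail. Set $\cX=t_0^d$.

The corresponding set $\mathcal B'=\{\Delta_n'>\theta\}$ for $\omega'$ is finite, and
\begin{equation}\label{eq:bad}
\mathcal B'\subset\mathcal B\cup(S+B_n)\cup(B_{r+n}\setminus B_{r-n}).
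\end{equation}
Call a ball $\B_t(z)$ with $t\ge r_0$ \emph{heavy} if it contains more than $\theta t^d$ points of $\mathcal B'$. Define
\[
s(x)=\max\big\{r_0,\ \sup\{t-\tfrac1{100}|x-z|:\B_t(z)\text{ is heavy}\}\big\}.
\]
This function is bounded and $\frac1{100}$-Lipschitz, and $\B_{2s(x)}(x)$ is never heavy. By Vitali's lemma, there are balls $Q_i=\B_{s_i}(x_i)$, with $s_i=s(x_i)$, which cover $\R^d$ and for which the $\frac15Q_i$ are disjoint. The balls $4Q_i$ have bounded overlap, and two of them that meet have comparable radii.

Let $\nu(y)=|B_r|^{-1}\sum_{x\in B_r}G'(x,y)$. Decompose the path into excursions that start on entering $Q_i$ and end on leaving $2Q_i$. Each has expected duration at least $s_i^2$. So \eqref{eq:abp} gives
\begin{equation}\label{eq:ainf}
\sum_{y\in Q_i}\nu(y)g(y)\le C\|g\|_{d;Q_i}\,\nu(2Q_i)\qquad\text{for all }g\ge0 .
\end{equation}

\step2 For a sequence $\mathbf c=(c_i)$, $c_i\ge0$, put $\|\mathbf c\|=(\sum c_i^qs_i^d)^{1/q}$, and let
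\[
\mathcal N=\sup\Big\{\sum_ic_i\,\nu(Q_i):\|\mathbf c\|\le1\Big\}.
\]
Since $a'=\bar a$ outside a finite set, $\nu(y)=O(|y|^{2-d})$ at infinity. As $q<d/2$, it follows that $\mathcal N<\infty$. By bounded overlap, we also have $\sum c_i\nu(2Q_i)\le C\mathcal N\|\mathbf c\|$. We claim that
\begin{equation}\label{eq:N}
\mathcal N\le Cr^{2-d/q}.
\end{equation}

Take smooth $\chi_i$ with $\one_{Q_i}\le\chi_i\le\one_{2Q_i}$ and $|D^j\chi_i|\le C_js_i^{-j}$. For finitely supported $\mathbf c$, let $g=\sum c_i\chi_i$, and let $w$ be the solution of $-\bar Lw=g$ that vanishes at infinity. Interior estimates for the equation of $D^2w$ give
\[
b_i:=\sup_{2Q_i}\big(|D^2w|+s_i|D^3w|\big)\le C\Big(s_i^{-d}\int_{3Q_i}|D^2w|^q\Big)^{1/q}+C\sum_{j:\,2Q_j\cap3Q_i\ne\emptyset}c_j .
\]
By the Calder\'on--Zygmund inequality, $\|\mathbf b\|\le C\|\mathbf c\|$. Apply \eqref{eq:tilde} in the environment $\omega'$. Since $n/s_i\le\theta$, we have on $Q_i$
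\[
|\tilde w-w|\le Cnb_i,\qquad|L'\tilde w+g|\le C(\theta+\one_{\mathcal B'})\,b_i .
\]
The sum $-\sum\nu L'\tilde w$ equals the average of $\tilde w$ over $B_r$. By H\"older's inequality, this average is at most
\[
C\sum_y(r+|y|)^{2-d}\sum_ic_i\one_{3Q_i}(y)+Cnr^{-d/q}\|\mathbf b\|\le Cr^{2-d/q}\|\mathbf c\| .
\]
Since $2Q_i$ is not heavy, \eqref{eq:ainf} now gives
\[
\sum_ic_i\nu(Q_i)\le\sum_y\nu g\le Cr^{2-d/q}\|\mathbf c\|+C\theta^{1/d}\sum_ib_i\,\nu(2Q_i)\le C\big(r^{2-d/q}+\theta^{1/d}\mathcal N\big)\|\mathbf c\| .
\]
We fix $\theta$ with $C\theta^{1/d}\le\frac12$. This proves \eqref{eq:N}.

\step3 Let $\mathcal I=\{i:Q_i\cap S\ne\emptyset\}$, and pick $y_i\in Q_i\cap S$ for $i\in\mathcal I$. Each point is picked a bounded number of times. The indices with $s(y_i)\le t_0(y_i)$ therefore contribute at most $C\sum_S\cX$ to $\sum_{\mathcal I}s_i^d$.

If $s(y_i)>t_0(y_i)$, there is a heavy ball of radius $t\ge\max\{t_0(y_i),s(y_i)/2\}$ contained in $\B_{101t}(y_i)$. The first and the third set in \eqref{eq:bad} each have at most $\theta t^d/3$ points in this heavy ball. Hence $|S\cap B_{102t}(y_i)|\ge ct^d$, and the Hardy--Littlewood maximal function of $\one_S$ is at least $c$ on $Q_i$. By the weak-type inequality, these indices contribute at most $C|S|$. Thus
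\[
\sum_{i\in\mathcal I}s_i^d\le C\sum_S\cX\le Cr^d\vartheta_r^{1-1/p}\|\cX\|_{p;B_r}.
\]
Take $c_i=\|W\one_S\|_{d;Q_i}$. By H\"older's and Jensen's inequalities,
\[
\|\mathbf c\|\le C\Big(\sum_{\mathcal I}s_i^d\Big)^{1/q-1/p}\Big(\sum_{B_r}W^p\Big)^{1/p}\le Cr^{d/q}\cK_r\vartheta_r^{1-\eps}.
\]
By \eqref{eq:ainf}, the left side of \eqref{eq:sparse} is at most $\sum\nu W\one_S\le C\mathcal N\|\mathbf c\|$. Now use \eqref{eq:N}.
\end{proof}

We combine this with the following consequence of the bounded differences inequality \cite{McD}. Let $\cU$ be finite, let $\mathcal T$ be a set of configurations on $\cU$ of probability at least $\frac12$, and let $\varpi\ge0$ and $\lambda\ge1$. Outside an event of probability $e^{-\lambda}$, a random configuration $\omega'$ on $\cU$ agrees with some $\omega\in\mathcal T$ off a set $S$ satisfying
\begin{equation}\label{eq:hamming}
\sum_S\varpi\le C\sqrt\lambda\,\Big(\sum_\cU\varpi^2\Big)^{1/2}.
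\end{equation}

\begin{lemma}\label{lem:near}
Let $d=4$ and $\Lambda=\lceil(\log R)^{C_2}\rceil$, with $C_2$ fixed. For large $R$, with probability at least $1-C/R$,
\[
\max_{x\in\bar V}\big|\E[\Phi(x)|\cF_{B_\Lambda(x)}]\big|\le(\log R)^{2/3}.
\]
\end{lemma}

\begin{proof}
Translate $x$ to $0$. Use \eqref{eq:hamming} with $\cU=B_\Lambda$, $\varpi(y)=\jb y^{-2}$ and $\lambda=5\log R$. Its right side is at most $b=C(\log R\,\log\Lambda)^{1/2}$. For such a set $S$ we have $|S\cap B_t|\le Cb\min\{t,\Lambda\}^2$. Hence, for $\eps\le\frac14$,
\[
t^2\vartheta_t^{1-\eps}\le Cb\,t^{2\eps}\min\{1,\Lambda/t\}.
\]
Let $\omega,\omega'$ differ only on $S$, and put $W=1+|\nabla^2\Phi|=\cO(1)$. By \eqref{eq:diff} and \eqref{eq:multi} with $r=r_0$,
\[
|\Phi'(0)-\Phi(0)|\le\cK:=C_\eps b\sum_tt^{2\eps}\min\{1,\Lambda/t\}\,\cK_t .
\]
The variable $\cK$ depends only on $\omega$, and $\E\cK\le C_\eps b\Lambda^{2\eps}$. Let $\mathcal T$ be the set where $\E[\cK+|\Phi(0)|\mid\cF_\cU]$ is at most twice its mean. Give $\omega$ and $\omega'$ the same values outside $\cU$, and integrate over these values. By Proposition~\ref{prop:mean}, we obtain $|\E[\Phi(0)|\cF_\cU]|\le C_\eps b\Lambda^{2\eps}$ outside an event of probability $R^{-5}$. Take $\eps$ small and sum over $x$.
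\end{proof}

\begin{lemma}\label{lem:far}
Let $d\ge5$ and $\ell=(\log R)^{1/d}$. Fix $K\in\{1,2,4,\dots\}$. For large $R$, with probability at least $1-C/R$,
\[
\max_{x\in V}\|\phi\|_{1;B_{K\ell}(x)}\le CK^{-1/10}\ell^2,\qquad\max_V|\phi|\le C\ell^2,
\]
where $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
Translate $x$ to $0$. Use \eqref{eq:hamming} with $\cU=V$, $\varpi(y)=(|y|+\ell)^{-d/2-1/4}$ and $\lambda=(d+1)\ell^d$. For $t\ge\ell$, it gives
\[
\vartheta_t\le C(\ell/t)^{d/2-1/4}\le C(\ell/t)^{9/4}.
\]
With $\eps=\frac1{45}$, we get $t^2\vartheta_t^{1-\eps}\le C\ell^2(\ell/t)^{1/5}$.

Put $W=(1+|\nabla^2\phi|)\one_V$. By convexity, $B_t\cap V$ has at most $Ct^{d-1}$ points with $\delta\in[j,j+1)$, for each $j$. So Lemma~\ref{lem:phi}, with exponent $1/(pd)$ on the logarithm, gives
\[
\E\|W\|_{p;B_t}^p\le C(1+\ell/t)\le C .
\]
Hence $\cK=\sum_{t\in\{2\ell,4\ell,\dots\}}(\ell/t)^{1/10}\cK_t$ has bounded expectation. So does $\ell^{-1}\|\phi\|_{1;B_{K\ell}}$, by Lemma~\ref{lem:phi}. Let $\mathcal T$ consist of the restrictions to $V$ of environments in which both variables are at most a large constant.

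For $\omega,\omega'$ as in \eqref{eq:hamming}, we deduce from \eqref{eq:diff} and \eqref{eq:multi} with $r=K\ell$ that
\[
\|\phi'\|_{1;B_{K\ell}}\le C\ell+CK^{-1/10}\ell^2 .
\]
A union bound over $x$ proves the first estimate. Since $L|\phi|\ge-C$ on $\Z^d$, the second follows from the case $K=1$ by applying \eqref{eq:lmp} to $|\phi|+C|\cdot-x|^2$.
\end{proof}

\section{Large deviations of the local problem}

In this section $z\in\R^{d+1}$ and $K\ge1$ are fixed, constants may depend on them, and $J=J_z$. The function $J$ is Borel and nonincreasing in $M$. By \eqref{eq:local}, $J(0)=0$. Note the following scaling property, for $\lambda>0$:
\begin{equation}\label{eq:scaling}
\text{replacing $U$ by $\lambda U(\cdot/\sqrt\lambda)$ multiplies $U(0)$ by $\lambda$ and $\textstyle\int J(D^2U)$ by $\lambda^{d/2}$.}
\end{equation}
To treat all subdomains of $B_{K\ell}$ at once, we introduce the optimal stopping value
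\[
\phi^*_\ell(x)=\sup_{\tau\le\tau_{B_{K\ell}}}E^x\sum_{n<\tau}z\cdot\Psi(X_n),
\]
where $\tau$ ranges over stopping times.

\begin{proposition}\label{prop:ld}
\begin{enumerate}[(a)]
\item If $t>\fm(z)$, then $\limsup_{\ell\to\infty}\ell^{-d}\log\PP(\phi^*_\ell(0)\ge t\ell^2)<-d$.
\item Let $U$ be semiconvex with compact support in $\B_K$, let $I=\int J(D^2U)<\infty$, and let $\eps>0$. For large $\ell$, with probability at least $e^{-(I+\eps)\ell^d}$, there is a function $w$ with
\[
Lw\ge-z\cdot\Psi\ \text{ in }B_{K\ell},\qquad|w-\ell^2U(\cdot/\ell)|\le\eps\ell^2\ \text{ on }\bar B_{K\ell}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (a)]
Suppose that the $\limsup$ is at least $-d$, with $t>0$. We show that $\fm(z)\ge t$.

\step1 In $B_{K\ell}$ we have $\phi^*_\ell=\max\{0,z\cdot\Psi+P\phi^*_\ell\}$. Hence $L\phi_\ell^*\le-z\cdot\Psi$ there, with equality where $\phi_\ell^*>0$, and $|L\phi^*_\ell|\le C$. Also $0\le\phi^*_\ell\le C((K\ell+1)^2-|x|^2)_+$. By \eqref{eq:holder}, the interpolated functions $U_\ell=\ell^{-2}\phi^*_\ell(\ell\,\cdot)$ lie in a deterministic set that is compact in the uniform norm. A finite covering argument gives a continuous $U\ge0$, vanishing outside $\B_K$, such that $U(0)\ge t$ and
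\begin{equation}\label{eq:U}
\limsup_{\ell\to\infty}\ell^{-d}\log\PP(\sup|U_\ell-U|\le\eta)\ge-d\quad\text{for every }\eta>0 .
\end{equation}
In particular, $U$ is a uniform limit of functions $U_\ell$ with $\ell\to\infty$. It therefore satisfies
\begin{equation}\label{eq:pucci}
\mathcal M^+(D^2U)\ge-C,\qquad\mathcal M^-(D^2U)\le C\qquad\text{in }\B_K
\end{equation}
in the viscosity sense, where $\mathcal M^\pm$ are the Pucci operators with constants $\kappa$ and $\frac12$. A continuous function satisfying \eqref{eq:pucci} has a second-order Taylor expansion at almost every point; see \cite{Tru} and \cite[Section 3]{CCKS}.

\step2 We claim that
\begin{equation}\label{eq:cost}
\int_{\{U>0\}}J(D^2U)\le d .
\end{equation}
Given $\eps,b>0$, let $\mathcal G_b$ be the set of points $x$ at which $U$ has a second-order Taylor polynomial $q_x$, and for which $U>0$ and $|U-q_x|\le\eps b^2/2$ on $x+[-b,b]^d$.

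Fix $x_0$, and consider the finitely many points $x\in\mathcal G_b\cap(x_0+b\Z^d)$. For large $\ell$, choose lattice cubes of side $r=\lfloor b\ell\rfloor-1$ in the disjoint sets $\ell(x+(-\frac b2,\frac b2)^d)$. Suppose that $\sup|U_\ell-U|\le\eta$, with $\eta$ small. Then $\phi^*_\ell>0$ on these cubes, and the function $\phi^*_\ell-\ell^2q_x(\cdot/\ell)$ shows that a translate of $\mathcal A_r(D^2U(x),\eps)$ occurs in the cube at $x$. These events are independent, so \eqref{eq:U} gives
\[
b^d\sum_{x\in\mathcal G_b\cap(x_0+b\Z^d)}J_{z,\eps}(D^2U(x))\le d .
\]
Averaging over $x_0\in[0,b)^d$ yields $\int_{\mathcal G_b}J_{z,\eps}(D^2U)\le d$. Let $b\to0$ using Fatou's lemma, and then let $\eps\to0$. This proves \eqref{eq:cost}.

\step3 The function $U$ need not be semiconvex, so we pass to its sup-convolution (see \cite{CIL})
\[
U^b(x)=\max_y\Big\{U(y)-\frac{|x-y|^2}{2b}\Big\},\qquad0<b\le1 .
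\]
It is nonnegative, semiconvex and compactly supported, and $U^b(0)\ge t$. Let $x$ be a point at which $U^b$ is twice differentiable, and put $N=D^2U^b(x)$. If $U^b(x)=0$, then $N\ge0$ and $J(N)=0$.

Suppose that $U^b(x)>0$. The maximum is attained at $y=\mathsf T(x):=x+bDU^b(x)$, and $U(y)>0$. The map $\mathsf T$ is the gradient of a convex function, with derivative $A=I+bN\ge0$. For all $v,v'$,
\[
U(y+v)\le U^b(x+v')+\frac{|x+v'-y-v|^2}{2b}.
\]
Take $v'=(A+\eta I)^{-1}v$ with $\eta>0$, and expand the right side. We obtain
\[
U(y+v)\le U(y)+DU^b(x)\cdot v+\frac1{2b}\,v\cdot\big(I-(A+\eta I)^{-1}\big)v+o(|v|^2).
\]
The first inequality in \eqref{eq:pucci} now forces $A\ge cI$, with $c$ independent of $b$.

We use the area inequality
\[
\int g(\mathsf T(x))\det D\mathsf T(x)\,\dd x\le\int g,\qquad g\ge0\text{ Borel},
\]
which holds for gradients of convex functions \cite[Section 4]{McC}. Since $A\ge cI$, it shows that $U$ is twice differentiable at $y=\mathsf T(x)$ for almost every $x$ with $U^b(x)>0$. At such a point, $M=D^2U(y)$ satisfies
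\[
M\le b^{-1}(I-A^{-1})\le N .
\]
Thus $J(N)\le J(M)$ and $\det A\,\det(I-bM)\ge1$. Moreover, $M\le I/b$ and \eqref{eq:pucci} imply that $M\ge-CI/b$, so $\det(I-bM)\le C$. Using the area inequality again,
\[
\int_{\R^d}J(D^2U^b)\le\int_{\{U>0\}}J(D^2U)\,\min\big\{C,|\det(I-bD^2U)|\big\}.
\]
By \eqref{eq:cost} and dominated convergence, the right side has a limit at most $d$ as $b\to0$. Together with \eqref{eq:scaling}, this gives $\fm(z)\ge t$.
\end{proof}

\begin{proof}[Proof of (b)]
Constants may now depend on $U$, but not on the small parameter $\eta$.

\step1 The mollifications of $U$ have Hessians bounded below uniformly, and these Hessians converge to $D^2U$ almost everywhere. Choose a mollification $\hat U$ with $|\hat U-U|\le\eta$ for which $|D^2\hat U-D^2U|\le\eta/2$ in $\B_K$ outside an exceptional set of measure $\eta^2$. Take a grid so fine that $D^2\hat U$ oscillates by at most $\eta/2$ on each cube.

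Keep the cubes $\mathcal Q_j\subset\B_K$ in which the exceptional set occupies at most a fraction $\eta$ of the volume. If the grid is fine enough, they cover $\B_K$ up to measure $2\eta$. In each $\mathcal Q_j$, choose a non-exceptional point at which $J(D^2U)$ is at most $(1-\eta)^{-1}$ times its average over $\mathcal Q_j$. Let $M_j$ be the value of $D^2U$ at this point. Then
\[
\sum_j|\mathcal Q_j|J(M_j)\le\frac I{1-\eta},\qquad D^2\hat U\ge M_j-\eta\,\mathrm{Id}\ \text{ on }\mathcal Q_j .
\]
Choose integers $r_j\ge1/\eta$ with $\PP(\mathcal A_{r_j}(M_j,\eta^3))\ge\exp(-(J(M_j)+\eta)r_j^d)$. Fill $\ell\mathcal Q_j$, up to $o(\ell^d)$ sites, with disjoint lattice cubes of side $r_j$, which we call cells. Require the translate of $\mathcal A_{r_j}(M_j,\eta^3)$ to occur in every cell. By independence, this has probability at least $e^{-(I+C\eta)\ell^d}$.

\step2 We work on this event. Let $g=z\cdot\Psi+L[\ell^2\hat U(\cdot/\ell)]$. For large $\ell$ we have $g\ge-C$ everywhere, and $g\ge z\cdot\Psi+\frac12\tr(aM_j)-\eta$ on the cells of type $j$.

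The \emph{core} of a cell consists of its sites at distance at least $\eta r_j$ from its complement. At most $C\eta\ell^d$ sites of $B_{K\ell}$ lie in no core. A \emph{sojourn} starts when the walk visits a core while no sojourn is in progress, and it ends when the walk leaves that cell.

Let $\tau\le\tau_{B_{K\ell}}$ be a stopping time. By \eqref{eq:abp}, the times outside sojourns contribute at least $-C\eta^{1/d}\ell^2$ to $E^x\sum_{n<\tau}g(X_n)$. Consider a sojourn in a cell of type $j$, cut off at $\tau$. Optional stopping, applied to the function in the definition of $\mathcal A_{r_j}$, shows that the conditional expectation of the sum of $z\cdot\Psi+\frac12\tr(aM_j)$ over it is at least $-2\eta^3r_j^2$. The complete sojourn has expected duration at least $\eta^2r_j^2$, and it ends no later than $\tau_{B_{K\ell}}$. So all sojourns together contribute at least $-3\eta E^x\tau_{B_{K\ell}}\ge-C\eta\ell^2$. Therefore
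\[
w_0(x):=\inf_{\tau\le\tau_{B_{K\ell}}}E^x\sum_{n<\tau}g(X_n)\in[-C\eta^{1/d}\ell^2,\,0].
\]
Since $w_0\le g+Pw_0$ in $B_{K\ell}$, the function $w=w_0+\ell^2\hat U(\cdot/\ell)$ has the required properties when $\eta$ is small.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\gamma_R$ be $R^{2-d/2}$ for $d\le3$, $\log R$ for $d=4$, and $(\log R)^{2/d}$ for $d\ge5$. Since $\gamma_R\to\infty$, \eqref{eq:reduce} allows us to work with $\phi/\gamma_R$.

\begin{proof}[Proof of (i)]
Let $s$ be a small power of $R$ with $s^{C_0}\le R^{1/4}$, and put
\[
Y(x)=\sum_y\bar G^R(x-y)F_R(y)\cdot\xi_{y,s},\qquad x\in\R^d .
\]
By \eqref{eq:lin} with $\cU=\emptyset$ and Proposition~\ref{prop:mean}, $\max_{\bar V}|\Phi-Y|=\cO(R^{-\alpha}\gamma_R)$. Burkholder's inequality and the bound $|D\bar G^R(x)|\le C\jb x^{1-d}$ give, on $R\bar\V$,
\[
Y(x)=\cO(\gamma_R),\qquad Y(x)-Y(x')=\cO\big(\gamma_R(|x-x'|/R)^{1/2}\big).
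\]
By Kolmogorov's criterion, the fields $\gamma_R^{-1}Y(R\,\cdot)$ are tight in $C(\bar\V)$, and their suprema are $\cO(1)$.

Apply Lemma~\ref{lem:gauss}(a), with a single index and $\beta=1$, to a linear combination of values of this field. Here $k_*\le CR^{-1/2}\log R$ and $v\le C$. The covariances are convergent Riemann sums. Hence $\gamma_R^{-1}Y(R\,\cdot)$ converges in law to
\[
\mathcal Y(x)=\int_{\R^d}\bar G_*(x-y)\,\sigma(y)\,\mathcal W(\dd y),
\]
where $\bar G_*$ is the kernel of $(1-\bar L)^{-1}$.

The operators $\cH$ and $R^{-2}G_V$ are bounded in the uniform norm. After rescaling, they converge in probability on each smooth function to their continuum versions $\bar\cH$ and $\bar G_\V$ on $\V$. For $\cH$ this is Lemma~\ref{lem:harm}. For $R^{-2}G_V$, write the function as $-\bar Lw$ with $w$ smooth, and use \eqref{eq:tilde} and Lemma~\ref{lem:harm}. By tightness and \eqref{eq:phiPhi}, $\gamma_R^{-1}\phi(R\,\cdot)$ converges in law to $(I-\bar\cH+\bar G_\V)\mathcal Y$. The operator $I-\bar\cH+\bar G_\V$ maps $\bar G_*(\cdot-y)$ to $\bar G_\V(\cdot,y)$ for $y\in\V$, and to $0$ for $y\notin\bar\V$. So the limit is $\mathcal Z$.
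\end{proof}

\begin{proof}[Proof of (ii)]
Take $s=(\log R)^{C_1}$ and $\Lambda=\lceil(\log R)^{C_2}\rceil$, choosing first $C_1$ and then $C_2$ large. Let $c_*=(2\pi^2\sqrt{\det\bar a})^{-1}$, and put
\[
\mathsf G(x)=\frac{c_*}{x\cdot\bar a^{-1}x+\Lambda^2},\qquad Y(x)=\sum_y\mathsf G(x-y)F_R(y)\cdot\xi_{y,s}.
\]
A direct computation shows that
\begin{equation}\label{eq:G}
\bar L\mathsf G\le0,\qquad\sum_{B_r}\mathsf G^2=c_*\log(r/\Lambda)+O(1)\quad(r\ge\Lambda).
\end{equation}

\step1 Use \eqref{eq:lin} with $\cU=B_\Lambda(x)$. Here $b^2\le C(\Lambda^{-\alpha}+s^{-\alpha}\log R+s/\Lambda)$, which is an arbitrarily large negative power of $\log R$. The conditional expectation in \eqref{eq:lin} is controlled by Lemma~\ref{lem:near}.

For $|x|\ge\Lambda$ we have $|\mathsf G(x)-\bar G^R(x)|\le C(\Lambda^2|x|^{-4}+R^{-1}|x|^{-1})$. Hence the kernel in \eqref{eq:lin} differs from that of $Y$ by a kernel with supremum $O(\Lambda^{-2})$ and bounded $\ell^2$ norm. Apply Lemma~\ref{lem:gauss}(b) to this difference and to $Y$. With probability at least $1-C/R$,
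\begin{equation}\label{eq:d4}
\max_{\bar V}|\Phi-Y|\le C(\log R)^{2/3},\qquad\max_{\bar V}|Y|\le C\log R .
\end{equation}

By Burkholder's inequality on a net of mesh $R^{-10}$, the supremum of $|Y|+\Lambda|DY|$ over $R\bar\V$ is $\cO((\log R)^C)$. So Lemma~\ref{lem:harm}, with $n=\lfloor\Lambda^{1/4}\rfloor$, gives $\max|\cH Y-\bar\cH Y|\to0$ in probability. By \eqref{eq:abp} and Proposition~\ref{prop:mean}, $\max|R^{-2}G_V\Phi|=\cO(\sqrt{\log R})$. Thus, with probability tending to $1$ and uniformly in $x\in V$,
\begin{gather*}
\phi(x)=\sum_yk_x(y)F_R(y)\cdot\xi_{y,s}+O((\log R)^{2/3}),\\
k_x(y)=\mathsf G(x-y)-\bar\cH[\mathsf G(\cdot-y)](x).
\end{gather*}
By \eqref{eq:G}, $0\le k_x(y)\le\mathsf G(x-y)$.

Let $(Z_x)_{x\in V}$ be the centered Gaussian field with the covariance of this linear statistic. Apply Lemma~\ref{lem:gauss}(a) with index set $V\times\{\pm\}$ and $\beta=\log R$. Its error tends to $0$, and $|M_\beta-\max|\le C$. It therefore suffices to prove that
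\begin{equation}\label{eq:gaussmax}
\frac{\max_V|Z_x|}{\log R}\to\sqrt{8c_*}\,\sigma_*\quad\text{in probability},\qquad\sigma_*=\sup_\V\sigma .
\end{equation}
Note that $\sqrt{8c_*}=2\pi^{-1}(\det\bar a)^{-1/4}$.

\step2 The sites $y$ with $|y-x|\ge R/\log R$ contribute $O(\log\log R)$ to $\E Z_x^2$. Hence $\E Z_x^2\le(c_*\sigma_*^2+o(1))\log R$ uniformly in $x$. Since $|V|\le CR^4$, a union bound gives the upper bound in \eqref{eq:gaussmax}.

For the lower bound, fix $x_0\in\V$ and $0<v<c_*\sigma(x_0)^2$, and let $\eta$ be small. For $x,y\in B_{2\eta R}(Rx_0)$ we have $k_x(y)=\mathsf G(x-y)+O(R^{-2})$. For distinct $x,x'\in B_{\eta R}(Rx_0)$, keep only the sites $y$ within distance $|x-x'|/4$ of $x$ or $x'$. By \eqref{eq:G},
\begin{equation}\label{eq:incrZ}
\E(Z_x-Z_{x'})^2\ge2v\log(|x-x'|/\Lambda)-C .
\end{equation}
Fix an integer $j\ge3$ and a large integer $C_j$. Consider the points
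\[
\lfloor Rx_0\rfloor+C_j\Lambda\sum_{i<m}j^iy_i,\qquad y_i\in\{0,\dots,j-2\}^4 .
\]
They lie in $B_{\eta R}(Rx_0)$ for some $m=(1+o(1))\log R/\log j$. If $i$ is the largest index at which two such points differ, their distance is at least $C_j\Lambda j^{i-1}$. The right side of \eqref{eq:incrZ} is then at least $2v(i+1)\log j$.

This is the variance of the corresponding increment of a Gaussian branching random walk with $m$ generations, $(j-1)^4$ children per vertex and step variance $v\log j$. The expected maximum of that walk is $(1+o(1))\,m\,(8v\log j\,\log(j-1))^{1/2}$; see \cite{Big}. By the Sudakov--Fernique inequality,
\[
\E\max_VZ_x\ge(1-o(1))\Big(\frac{8v\log(j-1)}{\log j}\Big)^{1/2}\log R .
\]
By Gaussian concentration, the maximum is within $O(\sqrt{\log R})$ of its mean in probability. Let $j\to\infty$ and $v\to c_*\sigma_*^2$ to obtain \eqref{eq:gaussmax}.
\end{proof}

\begin{proof}[Proof of (iii)]
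Let $\ell=(\log R)^{1/d}$ and $\fm_*=\sup_{x\in\V}\fm(F(x))$. We show that $\fm_*<\infty$ and that $\ell^{-2}\max_{\bar V}\phi\to\fm_*$ in probability. The same argument applied to $-F$ then gives (iii).

\step1 Fix $x_0\in\V$ and put $z=F(x_0)$. Let $U$ be semiconvex and compactly supported, with $I=\int J_z(D^2U)<d$. Let $0<\eps<d-I$, and let $K$ be a large power of $2$. There are $R^{d-o(1)}$ disjoint balls $B_{K\ell}(x)\subset V$ with $|x/R-x_0|\le1/\log R$. The translates of the event in Proposition~\ref{prop:ld}(b) to these balls are independent, and each has probability at least $R^{-I-\eps}$. So one of them occurs with probability tending to $1$.

Let $x$ be the center of that ball, and let $w$ be the corresponding function. Since $|h-z\cdot\Psi|\le C/\log R$ in the ball, $w-\phi+C|\cdot-x|^2/\log R$ is subharmonic there. By \eqref{eq:lmp} and Lemma~\ref{lem:far},
\[
(U(0)-\eps)\ell^2-\phi(x)\le C\big(\eps+K^{-d}\|U\|_{L^1}+K^{-1/10}+o(1)\big)\ell^2 .
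\]
Here $C$ does not depend on $\eps$, $K$ or $U$. In view of \eqref{eq:scaling}, it follows that $\PP(\max\phi\ge t\ell^2)\to1$ for every $t<\fm_*$. The second bound in Lemma~\ref{lem:far} then shows that $\fm_*<\infty$.

\step2 Given $\eps>0$, fix $K$ with $K^{-1/10}\le\eps$, and put $\eta=\eps K^{-2}$. Choose a finite $\eta$-net of $F(\V)$ contained in $F(\V)$. Apply Proposition~\ref{prop:ld}(a) and a union bound. With probability tending to $1$, for every $x\in V$ and every $z$ in the net, the optimal stopping value $\phi^*$ for the ball $B_{K\ell}(x)$ satisfies $\phi^*(x)\le(\fm_*+\eps)\ell^2$.

Given $x$, take $z$ in the net with $|F_R(x)-z|\le\eta$. Recall that $L\phi^*\le-z\cdot\Psi$ and $\phi^*\ge0$. For large $R$, the function
\[
\Big(\phi-\phi^*-C\eta\big((K\ell+1)^2-|\cdot-x|^2\big)\Big)_+
\]
is subharmonic at the points of $B_{K\ell}(x)\cap V$. It is also subharmonic at the other points of the ball, because it vanishes there. It is bounded by $|\phi|$ in the ball. By \eqref{eq:lmp} and Lemma~\ref{lem:far}, $\phi(x)\le(\fm_*+C\eps)\ell^2$.
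\end{proof}

\begin{proof}[Proof of (iv)]
\step1 By \eqref{eq:phiPhi}, $\max|\phi|\le C\max_{\bar V}|\Phi|$. For $d\le3$, the proof of (i) shows that this is $\cO(\gamma_R)$.

For $d\ge4$, it is $\cO((\log R)^C)$ by Proposition~\ref{prop:mean}, which gives $\|\max|\phi|\|_p\le Cp^C$ for $p\ge\sqrt{\log R}$. By \eqref{eq:d4} and Lemma~\ref{lem:far}, we also have $\max|\phi|\le C\gamma_R$ outside an event of probability $C/R$. For $p\le\sqrt{\log R}$, this event contributes at most $C(\log R)^C(C/R)^{1/(2p)}\le C$ to the $L^p$ norm. Hence $\max|\phi|=\cO(\gamma_R)$.

\step2 If $F(x)\cdot\Psi(0)=0$ almost surely for all $x\in\V$, then $\phi=0$, and \eqref{eq:reduce} gives $\mathcal E_R\le CR^{-2}$. It remains to show that
\[
\PP(z\cdot\Psi(0)\ne0)>0\quad\Longrightarrow\quad\fm(z)>0\ \text{ and }\ z\cdot\Sigma z>0 .
\]
Indeed, the limits in (ii) and (iii) are then positive, and in (i) the Gaussian variable $\mathcal Z(x)$ is nondegenerate for $x\in\V$.

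Since $E_\Q\Psi(0)=0$ and $\Q$ is equivalent to $\PP$, we have $\PP(z\cdot\Psi(0)\ge\eta)>0$ for some $\eta>0$. Requiring $z\cdot\Psi\ge\eta$ throughout $\mathsf Q_r$, and taking $w=0$, shows that $J_z$ is bounded on $\{M\ge-\eta I\}$. A small smooth bump therefore has finite cost, and \eqref{eq:scaling} gives $\fm(z)>0$.

\step3 Suppose that $z\cdot\Sigma z=0$, so that $z\cdot\xi_y=0$ for all $y$. Let $\Pi_y$ denote integration over $\omega(y)$. For finite $\cU$, let
\[
\Pi^\cU=\prod_{y\in\cU}(I-\Pi_y)\prod_{y\notin\cU}\Pi_y
\]
be the Hoeffding projection. By \eqref{eq:limitXi}, $(I-\Pi_y)N_r$ converges in $L^2$ to $\eta_y:=-\E[z\cdot\Xi_y|\omega]$. Hence $\Pi^\cU\eta_y=0$ if $y\notin\cU$. If $y\in\cU$, then $\Pi^\cU\eta_y=\lim_r\Pi^\cU N_r$, which does not depend on $y$. For $y=\max\cU$ it equals
\[
\Pi^\cU\E[\eta_y|\cF_{\le y}]=\Pi^\cU(z\cdot\xi_y)=0 .
\]
So all Hoeffding components of $\eta_0$ vanish, and $\eta_0=0$. By \eqref{eq:limitXi} again, $z\cdot\Xi_0=\eta_0^{(0)}-\eta_0=0$. Since $\rho>0$, this means that
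\[
z\cdot\Psi^{(0)}(0)+\tfrac12\tr\big(a^{(0)}(0)\,z\cdot\Theta(0)\big)=0\quad\text{almost surely}.
\]
The resampled value at $0$ is independent of $\Theta(0)$, and $\E\Theta=0$. Integrating over $\omega$ gives $z\cdot\Psi^{(0)}(0)=0$ almost surely, and hence $z\cdot\Psi(0)=0$ almost surely. This completes the proof.
\end{proof}

\end{document}
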